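# OPTIMAL RATE OF ENERGY REDISTRIBUTION IN THE NONLINEAR INTERACTION OF TWO SPATIO-TEMPORAL WAVE TRIPLETS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study energy transfer to short wavelengths for two wave triplets that share two modes, on a periodic domain and with only the idler propagating. We prove that no solution grows faster than $t^s$ in the Sobolev space $H^s$. If the triplets are uncoupled, or equally coupled with opposite mismatches, solutions near the homogeneous Stokes wave stay bounded in $H^1$. For all other parameters the rate $t^s$ is attained. It is attained by solutions whose intensities remain arbitrarily close to those of the Stokes wave, although that wave is regular and linearly stable.

## I. Introduction

Resonant interactions of high-frequency waves are governed on slow scales by amplitude equations. For one triplet these equations are integrable [1]. A second triplet sharing two waves with the first gives a four-wave system that arises in plasmas [2,3]. Its spatially uniform solutions form the *homogeneous manifold*. The flow on this manifold is integrable without frequency mismatches [4], and displays chaos in simulations with them [3,5].

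Lopes and Rizzato [6] asked when energy flows from this manifold to short wavelengths. In simulations with up to 256 modes they saw transfer when the homogeneous orbit was chaotic, or when it was linearly unstable and the triplets were coupled. They saw none for regular, linearly stable orbits. Their later simulations [7] found transfer in some linearly stable cases too, and attributed it to chaos in subsystems. In a truncated system the transfer must saturate. To our knowledge, neither unbounded transfer nor a rate has been established for the partial differential equations.

For other Hamiltonian equations, arbitrarily large finite transfer was proved in [8,9] and unbounded orbits were found in [10]. Chen recently constructed unbounded orbits for the half-wave and two-dimensional Schrödinger equations [11]. These results do not apply to the four-wave system.

Here we prove that unbounded transfer occurs, find its optimal rate, and determine exactly which parameters allow it near the Stokes wave. The mechanism is phase mixing. A time-periodic idler makes the other three waves oscillate with Floquet frequencies. These frequencies can depend on position, and the local wavenumber then grows linearly in time.

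Several tools are borrowed. Solving backward from a phase-mixed state follows Caglioti and Maffei [12], and expansions in $1/t$ and $\log t$ are used for a similar purpose in [13]. We also use Whitham's averaged conservation laws [14] and Krein's stability argument [15].

In §II we state the theorem and prove the upper bound. In §III we construct periodic states near the homogeneous manifold. In §IV we treat the full dynamics, and §V discusses the scope of the result.

## II. The Model

We take the group velocities used in the simulations of [6], namely $v_{g_1}=v_{g_3}=v_{g_4}=0$ and $v_{g_2}=v\ne0$. With $Z=\partial_t+v\partial_x$ and $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$, the equations for $u=(A_1,\dots,A_4)$ are

$$
\begin{aligned}
\partial_tA_1&=A_2A_3-r\bar A_2A_4,& ZA_2&=-A_1\bar A_3-r\bar A_1A_4,\\
\partial_tA_3&=i\delta_3A_3-A_1\bar A_2,& \partial_tA_4&=i\delta_4A_4+rA_1A_2 .
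\end{aligned}\tag{1}
$$

Put $\delta=\delta_3+\delta_4$, and write $\|\cdot\|$ for the $L^2$ norm. The number of active modes monitored in [6] is $\sqrt{\langle N^2\rangle}=\|\partial_xu\|/\|u\|$. The *Stokes wave* of intensity $n_0>0$ is the homogeneous solution $A_3=\sqrt{n_0}\,e^{i\delta_3t}$, $A_1=A_2=A_4=0$.

**Theorem.**

(i) *For each integer $s\ge1$, solutions with data in $H^s$ are global and satisfy $\|u(t)\|_{H^s}\le C(1+|t|)^s$.*

(ii) *Suppose that $r=0$, or that $r^2=1$ and $\delta=0$. Then every $H^1$ solution starting sufficiently near a Stokes wave in the supremum norm is bounded in $H^1$.*

(iii) *For all other $r,\delta_3,\delta_4$, let $n_0,\epsilon_0>0$ and an integer $s\ge2$ be given. There is an $H^s$ solution starting within $\epsilon_0$ of the Stokes wave in the supremum norm such that, for all $t\geq0$,*

$$
|A_1|+|A_2|+|A_4|+\big||A_3|-\sqrt{n_0}\big|<\epsilon_0,\qquad
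\|u(t)\|_{H^{s'}}\asymp(1+t)^{s'}\quad(0\le s'\le s).
$$

*In particular $\sqrt{\langle N^2\rangle}\asymp t$ as $t\to\infty$.*

Set $E=-iA_2$ and $\Psi=(A_3,A_1,A_4)^T$, and let $f_0,f_1,f_2$ be the standard basis of $\mathbb C^3$. Define $Lf_0=f_1$, $Lf_1=rf_2$, $Lf_2=0$ and $N=\mathrm{diag}(-1,0,1)$. Then (1) becomes

$$
\partial_t\Psi=iH(E)\Psi,\qquad ZE=S:=i\Psi^*L^*\Psi, \tag{2}
$$

where $H(E)=\mathrm{diag}(\delta_3,0,\delta_4)+Q(E)$ and $Q(E)=EL+\bar EL^*$. Since $H$ is Hermitian, $|\Psi(x,t)|$ is independent of time. The conservation of $\int(|E|^2+\Psi^*N\Psi)\,dx$ then bounds $\|E\|$.

**Proof of (i).** Local existence is standard, so a priori bounds suffice. Differentiating (2) gives

$$
\partial_tZ^k\Psi=iHZ^k\Psi+i\sum_{j=1}^k\binom kjQ(Z^{j-1}S)Z^{k-j}\Psi,\qquad Z\partial_t^kE=\partial_t^kS .
$$

Give $Z^j\Psi$ weight $j$ and $\partial_t^jE$ weight $j+1$. By induction, for $j<s$ each of these is $O(|t|^{\rm weight})$ in $L^\infty$ as $|t|\to\infty$, and $\|Z^s\Psi\|=O(|t|^s)$.

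The function $\partial_t^kS$ is a polynomial in $\Psi$ and the $\partial_t^jE$ of weight at most $k$. Estimating one factor in $L^2$ gives $\|\partial_t^kE\|=O(|t|^k)$ inductively for $k\le s$.

Every other derivative $\partial_t^iZ^j(E,\Psi)$ with $i+j\le s$ is a polynomial of weight at most $s$ in the quantities bounded in $L^\infty$. Since $v\partial_x=Z-\partial_t$, the claim follows. ∎

## III. Dynamics near the Homogeneous Manifold

Throughout this section the parameters are those of (iii).

### A. Choice of frequencies

We use three changes of variables.

- Reflection of $x$ makes $v>0$.
- The substitution $(E,\Psi)\to(e^{ik(vt-x)}E,\;e^{ik(vt-x)N}\Psi)$, with $k\in\mathbb Z$, replaces $(\delta_3,\delta_4)$ by $(\delta_3+kv,\delta_4-kv)$.
- Restricting to period $2\pi/m$ and rescaling $x$ multiplies $v$ by $m$.

None of them affects $\delta$, the intensities or the growth rates. We may therefore assume that $a:=-\delta_3\notin\{0,\delta\}$ and that $v$ is as large as we need.

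Linearize (2) about the Stokes wave of intensity $n$. A perturbation $E\propto e^{i(\nu t-kx)}$ obeys

$$(\nu-vk)(\nu-a)=n. \tag{3}$$

The roots are real and distinct, so the wave is linearly stable.

Let $\omega_0=a-d$ be the root near $a$ for $k=1$, and let $\omega_0+\omega$ be the larger root for $k=0$. Then $n=d(v-\omega_0)$, so $d$ is small and positive. As $v\to\infty$ and $n\to n_0$, the frequency $\omega$ tends to the larger root $\omega_\infty$ of $\omega(\omega+a)=n_0$.

Change $n_0$ slightly so that $2a\notin\omega_\infty\mathbb Z$ and, if $\delta\neq0$, also $2\delta,\ \delta-a\notin\omega_\infty\mathbb Z$. Then choose $n=n_0+o(1)$ so that $v/\omega$ is an integer.

Modulo $\omega$, all other roots of (3) fall into two groups:

- For the roots near $a$, with $k\neq0,1$, we have $\nu-\omega_0=d(1-1/k)+O(v^{-2})\in[d/3,3d]$.
- For the roots near $vk\neq0$, and for the smaller root at $k=0$, we have $\nu-\omega_0\equiv-a+o(1)$.

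Put $d'=\delta+d$. Let $\Sigma$ be the closure of the set of numbers $e^{2\pi i\lambda/\omega}$, where $\lambda$ runs over these differences together with $d'$ and $d+d'$. Our choices give, for large $v$,

$$\Sigma\cap\bar\Sigma=\emptyset,\qquad\omega_0\notin\omega\mathbb Z. \tag{4}$$

From now on $v$ and $\omega$ are fixed, while $\omega_0$ and $n$ may vary slightly.

### B. Periodic mixtures

Let $E(\varphi)$ be a small $2\pi$-periodic loop in $H^1$, and let $\langle\cdot\rangle$ denote the average over angles. The Floquet problem

$$\omega\partial_\varphi\Phi_j+i\lambda_j\Phi_j=i\,(H(E)-\omega_0N)\Phi_j$$

has orthonormal periodic solutions that are analytic in $E$. At $E=0$ they are $\Phi_j=f_j$, with $(\lambda_0,\lambda_1,\lambda_2)=(-d,0,d')$; these exponents are distinct modulo $\omega$.

The sum $\sum_j\lambda_j$ is independent of $E$. Each $\lambda_j$ is invariant under rotation of the phase of $E$ and under translation of $\varphi$. Its variation in a direction $e$ is $2\,\mathrm{Re}\langle\bar S_je\rangle$, where $S_j=\Phi_j^*L^*\Phi_j$.

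Given a population $p(x)$, we seek $E(x,\varphi)$ with

$$(\omega\partial_\varphi+v\partial_x+i\omega_0)E=in\,[(1-p)S_0+pS_1]. \tag{5}$$

This describes an incoherent mixture of two Floquet states. It will be the long-time limit of our solutions.

**Lemma 1.** *For small real $b,\varepsilon$ and small real $p\in L^2$, there are $\omega_0,n$ and a solution $E_*$ of (5) whose coefficients on $e^{-ix}$ and $e^{i\varphi}$ are $b$ and $\varepsilon$. They are analytic in $(b,\varepsilon,p)$. For bounded $p$, all $\varphi$-derivatives of $E_*$ are Lipschitz in $x$, uniformly in $p$, and $E_*$ has one more $x$-derivative than $p$.*

*Proof.* Since $v\in\omega\mathbb Z$ and $\omega_0\notin\omega\mathbb Z$, the operator on the left of (5) has a bounded inverse $\mathcal G:L^2_xH^m_\varphi\to C_xH^m_\varphi$ for every $m$. The map $E\mapsto S_j$ gains one $\varphi$-derivative. Thus (5) is a compact fixed-point equation in $C_xH^1_\varphi$, and the stated regularity follows by iteration.

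By (3) and (4), the kernel of the linearization at $E=0$, $p=0$ is spanned over $\mathbb C$ by $e^{-ix}$ and $e^{i\varphi}$. Equation (5) is the Euler–Lagrange equation of

$$\int\Big[\mathrm{Re}\langle\bar E(i\omega\partial_\varphi+iv\partial_x-\omega_0)E\rangle+n(1-p)\lambda_0+np\lambda_1\Big]dx .$$

The two symmetries rotate the two kernel coefficients independently. Lyapunov–Schmidt reduction therefore leaves $bF_0=\varepsilon F_1=0$, with real analytic $F_i$.

At $b=\varepsilon=p=0$, the $F_i$ are, up to constant factors, the values of $\nu-vk-n/(\nu-a)$ for the two modes. Their Jacobian in $(\omega_0,n)$ has rows $(1+n/d^2,\ 1/d)$ and $(1+n/(\omega-d)^2,\ -1/(\omega-d))$. Its determinant is negative, so the implicit function theorem applies. ∎

### C. Position-dependent frequencies

Evaluate the $\lambda_j$ on $E_*(x,\cdot)$, and put $\mu=\lambda_1-\lambda_0$. Inserting (5) into the variation formula gives

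$$
\lambda_0'=-p\beta,\quad\lambda_1'=(1-p)\beta,\quad\lambda_2'=(2p-1)\beta,\qquad
\mu'=\beta:=-\frac{2n}{v}\,\mathrm{Im}\langle\bar S_1S_0\rangle. \tag{6}
$$

Let $s_1$ be a smooth even function that is positive exactly on $\frac14<|x|<\frac12$. Put $p^0=\bar p\,e^{-2/s_1}$ there and $p^0=0$ elsewhere. Define

$$J=\{\tfrac18\le|x|\le\tfrac34\},\qquad \mathcal K=\{p:\ 0\le p\le p^0,\ \|p-p^0\|\le\varrho\},\qquad \varrho<\|p^0\|.$$

We shall need the nonresonance conditions

$$j\mu+\lambda_0-\lambda_k\notin\omega\mathbb Z,\qquad k=0,1,2,\quad (j,k)\ne(0,0),(1,1). \tag{7}$$

**Lemma 2.** *For large $v$, one can choose $b,\bar p,\varrho,\varepsilon>0$ arbitrarily small so that, uniformly for $p\in\mathcal K$:*

(a) *$|\beta|\ge\beta_0>0$ on $J$;*

(b) *condition (7) holds on $\mathbb T$ for $-1\le j\le2$.*

*Proof.* Expand

$$E_*=e^{i\vartheta(x)}\big[A+\varepsilon(e_+e^{i\varphi}+e_-e^{-i\varphi})\big]+O(\varepsilon^2).$$

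The modulus $A\approx b$ is independent of $x$, because $S_j$ is a real multiple of $E$ on constant loops.

Let $L_{kj}$ be the matrix elements of $L$ in the real eigenbasis of $H(A)-\omega_0N$, and let $\mu_{kj}$ be the $k$-th eigenvalue minus the $j$-th. By second-order perturbation theory, the sidebands shift $\lambda_j$ by

$$\varepsilon^2\big[\Gamma_j(\omega)|e_+|^2+\Gamma_j(-\omega)|e_-|^2+2\tau_j\,\mathrm{Re}\,T\big],\qquad T=e_+e_-,$$

where

$$\Gamma_j(\nu)=\sum_k\Big(\frac{L_{kj}^2}{\nu-\mu_{kj}}-\frac{L_{jk}^2}{\nu+\mu_{kj}}\Big),\qquad
\tau_j=\sum_k\frac{2\mu_{kj}L_{kj}L_{jk}}{\omega^2-\mu_{kj}^2}.$$

Rotate $E_*$ so that its mean is real. To leading order, $S_j$ then has coefficients $\varepsilon(\Gamma_j(\pm\omega)e_\pm+\tau_j\bar e_\mp)$ on $e^{\pm i\varphi}$. Its mean has real part $L_{jj}$ and imaginary part $2\varepsilon^2\tau_j\,\mathrm{Im}\,T/A$. With $\sigma_j=\Gamma_j(\omega)+\Gamma_j(-\omega)-2L_{jj}/A$, formula (6) becomes

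$$\beta=-\frac{2n}{v}\,\varepsilon^2\Delta\,\mathrm{Im}\,T+O(\varepsilon^3),\qquad
\Delta=\tau_1\sigma_0-\tau_0\sigma_1=\tau_0\sigma_2-\tau_2\sigma_0. \tag{8}$$

The last equality uses $\sum\sigma_j=\sum\tau_j=0$.

*The factor $\Delta$.* To leading order in each entry, the eigenvectors are

$$\Big(1,-\frac Ad,\frac{rA^2}{d(d+d')}\Big),\qquad\Big(\frac Ad,1,-\frac{rA}{d'}\Big),\qquad\Big(\frac{rA^2}{d'(d+d')},\frac{rA}{d'},1\Big).$$

Hence $L_{20}L_{02}=O(A^4)$ and, to leading order,

$$\sigma_0=\frac{2\omega^2}{d(\omega^2-d^2)},\qquad \sigma_2=\frac{-2r^2\omega^2}{d'(\omega^2-d'^2)},$$

$$\frac{\tau_0}{\sigma_0}=\frac{A^2}{\omega^2}\Big(\frac{r^2d}{d+d'}-1\Big),\qquad
\frac{\tau_2}{\sigma_2}=\frac{A^2}{\omega^2}\Big(\frac{d'}{d+d'}-r^2\Big).$$

Therefore

$$\Delta=\frac{\sigma_0\sigma_2A^2}{\omega^2(d+d')}\,\big[\,3(r^2-1)d+(r^2-2)\delta\,\big]+O(A^4). \tag{9}$$

The leading coefficient is nonzero for small $d>0$ precisely for the parameters of (iii).

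*The factor $\mathrm{Im}\,T$.* Put $I=|e_+|^2+|e_-|^2$, $\sigma=(1-p)\sigma_0+p\sigma_1$ and $\tau=(1-p)\tau_0+p\tau_1$. The terms of order $\varepsilon$ in (5) give

$$vT'=in(\sigma T+\tau I),\qquad vI'=4n\tau\,\mathrm{Im}\,T.$$

As $b,\bar p\to0$, we obtain $I=I(0)(1+o(1))$. The function $\tilde T=T+\tau_0I/\sigma_0$ has the same imaginary part as $T$ and satisfies

$$(\partial_x-i\varkappa)\tilde T=\frac{in\Delta}{v\sigma_0}\,pI+o(1)|\tilde T|,\qquad \varkappa=\frac{n\sigma_0}{v}.$$

Since $n=d(v-\omega_0)$ in this limit, $\varkappa\to2-2a/v+O(v^{-2})$, which is not an integer. Thus

$$\mathrm{Im}\,T=\frac{n\Delta I(0)}{v\sigma_0}\Big[\mathrm{Im}\sum_k\frac{\hat p_ke^{ikx}}{k-\varkappa}+o(\|p\|)\Big].$$

For $p=p^0$ the coefficient $\hat p_2$ is positive. The term $k=2$ contributes approximately $(v/2a)\hat p_2\sin2x$. The other terms total $O(\|p\|)$, uniformly in large $v$. Since $\sin2x\ne0$ on $J$, the term $k=2$ dominates there. Choosing $v$, then $b$ and $\bar p$, then $\varrho$, and finally $\varepsilon$ proves (a).

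At $E=0$, the quantities in (b) are nonzero modulo $\omega$ by §III A. The only exception is $j=k=2$ when $\delta=0$. In that case $r^2\neq1$, and at $\varepsilon=0$

$$2\lambda_1-\lambda_0-\lambda_2=3(1-r^2)A^2/d+O(A^4)\ne0.$$

Taking $\varepsilon$ small proves (b). ∎

We call a bound *uniform* if it is independent of $p\in\mathcal K$. The frequency $\mu$ sweeps an interval, so higher resonances cannot be avoided on all of $J$. We remove them from the support of $p$ instead.

**Lemma 3.** *For each $M$ there is a smooth $p\in\mathcal K$ such that (7) holds on $\mathrm{supp}\,p$ for $|j|\le M$. It has the form $p=p^0e^{-2\epsilon/s_2}$ on $\mathcal O=\{s_1>0,\ s_2>0\}$ and $p=0$ elsewhere, with $s_2$ smooth.*

*Proof.* Let $G[p]$ be the product of the functions $j\mu+\lambda_0-\lambda_k-m\omega$. Here $|j|\le M$, $j\notin\{-1,0,1,2\}$, and $m$ runs over a finite set containing every value for which the function can vanish.

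By (6), the derivative of each factor is $j\beta$, $(j-1)\beta$ or $(j+1-3p)\beta$. Each factor is therefore monotone on both arcs of $J$, with slope at least $\beta_0/2$ in modulus. Consequently the measure of $J\cap\{G[p]^2\le\sqrt\epsilon\}$ tends to zero uniformly as $\epsilon\to0$.

Put $s_2=G[p]^2-\epsilon$. For small $\epsilon$, the map $p\mapsto p^0e^{-2\epsilon/s_2}\mathbf 1_{s_2>0}$ sends $\mathcal K$ into itself. It is continuous and compact in $L^2$, so Schauder's theorem gives a fixed point. That point is smooth, because $G[p]$ has one more derivative than $p$. ∎

For this $p$, put $c_0=\sqrt{1-p}$ and $c_1=\sqrt p$. Let $\mathcal M$ be the algebra of smooth functions of $x\in\mathcal O$ and $\varphi$ whose derivatives are each bounded by a power of $1/(s_1s_2)$. The space $c_1\mathcal M$ is closed under differentiation, and its elements extend by zero to smooth functions.

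### D. Linearization about a mixture

Write $H_*=H(E_*)-\omega_0N$, $\psi_j=c_j\Phi_j$ and $B(\zeta,\psi)=\zeta^*L^*\psi+\psi^*L^*\zeta$. For $\mathbf z=(e,\zeta_0,\zeta_1)$, with $\varphi=\omega t+\text{const}$, consider

$$
(Z+i\omega_0)e=in\sum_{j=0,1}B(\zeta_j,\psi_j),\qquad
\partial_t\zeta_j=i(H_*-\lambda_j)\zeta_j+iQ(e)\psi_j. \tag{10}
$$

This system preserves $\Omega(\mathbf z,\mathbf z')=\mathrm{Im}\int(\bar ee'+n\sum_j\zeta_j^*\zeta_j')\,dx$. The symmetries supply the periodic solutions

$$\mathbf d=\vartheta_0(x)\mathbf d_0+\vartheta_1(x)\mathbf d_1+a_2\mathbf d_2+a_3\mathbf d_3, \tag{11}$$

with real coefficients, where

$$\mathbf d_0=(0,i\psi_0,i\psi_1),\quad \mathbf d_1=(0,0,i\psi_1),\quad \mathbf d_2=(iE_*,iN\psi_0,iN\psi_1),\quad \mathbf d_3=\partial_\varphi(E_*,\psi_0,\psi_1).$$

Moreover

$$\Omega(\mathbf d_2,\mathbf d_3)=-\tfrac12\,\partial_\varphi\!\int\Big(|E_*|^2+n\sum_j\psi_j^*N\psi_j\Big)dx=0, \tag{12}$$

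because the left side is constant and the right side has zero mean.

The coordinates $y_{kj}=\Phi_k^*\zeta_j$ satisfy

$$\partial_ty_{kj}=i(\lambda_k-\lambda_j)y_{kj}+ic_j\Phi_k^*Q(e)\Phi_j.$$

Set

$$w=\frac{c_0y_{10}+c_1\bar y_{01}}{\sqrt{c_0^2-c_1^2}},\qquad
w^\sharp=\frac{c_1y_{10}+c_0\bar y_{01}}{\sqrt{c_0^2-c_1^2}},\qquad y_{jj}=\xi_j+i\eta_j .$$

Then

$$\partial_tw^\sharp=i\mu w^\sharp,\qquad\partial_t\xi_j=0,\qquad\partial_t\eta_j=2c_j\,\mathrm{Re}(\bar S_je). \tag{13}$$

The *core* $z=(e,w,y_{20},y_{21})$ obeys a closed Hamiltonian system, apart from the source $2in\sum_j c_j\xi_jS_j$ in its first equation. Its period map is $z\mapsto\mathcal Uz+\mathcal V\xi$. The solutions (11) have $\xi=w^\sharp=0$. We denote the cores of $\mathbf d_2,\mathbf d_3$ by $d_2,d_3$. They are linearly independent because $b\varepsilon\ne0$.

At $E_*=0$, $p=0$, the map $\mathcal U$ is complex linear and unitary for the norm $(\|e\|^2+n\|(w,y_{20},y_{21})\|^2)^{1/2}$. Its spectrum consists of $\Sigma$ and the eigenvalue $1$, of real multiplicity four.

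After complexification, $i\Omega$ is uniformly definite on the spectral subspaces of $\Sigma$ and $\bar\Sigma$, with opposite signs. By (4), these subspaces and their definiteness persist under small perturbations. For small $b,\varepsilon,\bar p$ we thus have an invariant, $\Omega$-orthogonal splitting $\mathcal H_0\oplus\mathcal H_1$ of the core space, with projections $P_0,P_1$, such that:

- $\dim\mathcal H_0=4$, and $\Omega$ is nondegenerate on $\mathcal H_0$;
- $1-\mathcal U$ is invertible on $\mathcal H_1$;
- $\mathcal H_1$ carries a $\mathcal U$-invariant quadratic form $\mathfrak B_1$ equivalent to $\|z\|^2$.

These properties are uniform. They persist, as does (13), if $c=(c_0,c_1)$ is slightly changed in $L^\infty$ with $E_*$ held fixed. All the objects are Lipschitz in $c$ and in the initial phase $\varphi$, since only bounded terms of (10) depend on them.

**Lemma 4.** *Let $F$ be a smooth periodic forcing with last component in $c_1\mathcal M$. Suppose $\langle\Omega(\mathbf d,F)\rangle=0$ for all $\mathbf d$ in (11). Then there is such a $\mathbf d$, with $\vartheta_0$ smooth and $\vartheta_1\in\mathcal M$, for which (10) with forcing $F-\mathbf d$ has a smooth periodic solution with $\zeta_1\in c_1\mathcal M$. One may prescribe $\langle\xi_0\rangle\in C^\infty$, $\langle\xi_1\rangle\in c_1\mathcal M$, and $\langle\Omega(\mathbf d_i,\mathbf z)\rangle$ for $i=2,3$.*

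*Proof.* First solve (10) with forcing $F$. The conditions for $\mathbf d_0,\mathbf d_1$ make $\xi$ periodic, with arbitrary mean. By Lemma 2(b), $w^\sharp$ can be chosen periodic.

The other two conditions make $\Omega(\mathbf d_i,\mathbf z)$ periodic for $i=2,3$. This quantity differs from $\Omega(d_i,z)$ by a term linear in $\xi$, so $\Omega(d_i,z)$ is periodic too.

Choose $P_1z(0)$ so that $P_1z$ is periodic, and choose $P_0z(0)$ to give the prescribed pairings. The increment of $z$ over a period then lies in $\mathcal H_0$ and is $\Omega$-orthogonal to $d_2,d_3$. By (12) it lies in their span.

The remaining increment of $\eta$ is absorbed by $\vartheta_0,\vartheta_1$. Thus $\mathbf z-t\mathbf d$ is periodic for a suitable $\mathbf d$, and we normalize it by $\langle\eta\rangle=0$.

The equations for $y_{kj}$ gain one $\varphi$-derivative, and $\mathcal G$ supplies regularity in $x$. Iteration proves smoothness. Every source for $\zeta_1$ lies in $c_1\mathcal M$, which gives the remaining assertions. ∎

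## IV. Full Spatio-Temporal Dynamics

### A. The integrable case

Under the hypotheses of (ii), we may take $r\in\{0,1\}$ by changing the sign of $A_4$. There are then spin matrices $\mathbf J$ such that $H=\mathbf h\cdot\mathbf J+D_0$, where $D_0$ is constant and commutes with $\mathbf J$, and $h_3$ is constant. For $r=0$ they have spin $\frac12$ and act on $(A_3,A_1)$; for $r=1$ they have spin $1$.

The vector $\mathbf m=\Psi^*\mathbf J\Psi$ satisfies the Maxwell–Bloch equations

$$\partial_t\mathbf m=\mathbf m\times\mathbf h,\qquad Z\mathbf h=g\,\mathbf m\times\mathbf e_3,$$

with $g=2$ or $1$ respectively. Near a Stokes wave, the time-independent function $|\mathbf m|$ is bounded below. Put $\hat{\mathbf m}=\mathbf m/|\mathbf m|$. Direct differentiation verifies the conservation of

$$\int\Big(\frac{|Z\hat{\mathbf m}|^2}{2|\mathbf m|}+g\hat m_3\Big)dx,\qquad
\int\Big(\frac{|\partial_t\mathbf h|^2}{2}+gh_3\,\mathbf h\cdot\mathbf m-\frac g2m_3|\mathbf h|^2-\frac{|\mathbf h|^4}{8}\Big)dx .$$

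These are conservation laws of the familiar kind for that system [16]. The first bounds $\|Z\hat{\mathbf m}\|$. The second bounds $\|\partial_x\mathbf h\|$, since $\|\mathbf h\|$ is bounded and $\|\mathbf h\|_{L^4}^4\lesssim1+\|\partial_x\mathbf h\|$.

Finally, write $\Psi=e^{iD_0t}V\Psi(0)$ and $V^{-1}ZV=i\mathbf G\cdot\mathbf J$. The component of $\mathbf G$ along $\mathbf m(0)$ is conserved, because $Z\mathbf h\perp\mathbf m$. Its transverse part is bounded by $|Z\hat{\mathbf m}|+|v\partial_x\hat{\mathbf m}(0)|$. Thus $\|Z\Psi\|$ is bounded, and so is $\|\partial_x\Psi\|$. This proves (ii). ∎

### B. The nonintegrable case: approximate solutions

We look for solutions of (2) in the form

$$E=e^{i\alpha(t)}\mathsf E,\qquad \Psi=\sqrt n\,e^{i\gamma(x,t)}e^{i\alpha(t)N}\mathsf P .$$

The profile $U=(\mathsf E,\mathsf P)(x,\varphi,\theta,t)$ is evaluated at $\varphi=\varphi(t)$ and $\theta=\Theta(x,t)$. With $\mathcal D=\partial_t+\dot\varphi\,\partial_\varphi+\Theta_t\partial_\theta$, the residuals are

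$$
\begin{aligned}
R_E&=(\mathcal D+v\partial_x+v\Theta_x\partial_\theta+i\dot\alpha)\mathsf E-in\,\mathsf P^*L^*\mathsf P,\\
R_P&=(\mathcal D+i\gamma_t)\mathsf P-i(H(\mathsf E)-\dot\alpha N)\mathsf P .
\end{aligned}
$$

They are equivariant under the four generators

$$X_0U=(0,i\mathsf P),\qquad X_1=\partial_\theta,\qquad X_2U=(i\mathsf E,iN\mathsf P),\qquad X_3=\partial_\varphi.$$

**Proposition 5.** *Given $K$ and $m$, there are $p\in\mathcal K$, a profile and phases with residuals $O(t^{-K})$ in $C^m$. The profile is a trigonometric polynomial in $\theta$, and its nonzero harmonics are supported in $\mathrm{supp}\,p$. For $t\ge T(K,m)$,*

$$
\begin{gathered}
\mathsf E=E_*+O(t^{-1}),\qquad
\mathsf P=c_0(x,t)\Phi_0+c_1(x,t)e^{i\theta}\Phi_1+O(t^{-1}),\\
(\dot\alpha,\dot\varphi,\gamma_t,\Theta_t)=(\omega_0,\omega,\lambda_0,\mu)+O(t^{-1}),\\
c_j(x,t)=c_j+\bar\xi_j(x)/t,\qquad 2c_j\bar\xi_j=(-1)^jh'(x),\qquad h=O(1).
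\end{gathered}\tag{14}
$$

*The constants in (14) are uniform, hence independent of $K$, and the profile estimates also hold for derivatives in $\varphi,\theta,t$. With nonuniform constants, the profile converges in $C^m$, and $\gamma-\lambda_0t$ and $\Theta-\mu t$ are $O(\log t)$ in $C^m$.*

*Proof.* Say that $t^{-k}$ times a polynomial in $\log t$ has *order $k$*. We use finite sums of such terms. Their $\theta$-independent coefficients are smooth, their other harmonics lie in $c_1\mathcal M$, and the corrections to $\Theta$ lie in $\mathcal M$.

Start from $U_0=(E_*,\ c_0\Phi_0+c_1e^{i\theta}\Phi_1)$, with frequencies $(\omega_0,\omega,\lambda_0,\mu)$. By (5), the only residual consists of the harmonics $\pm1$ of $R_E$.

Define

$$q_i=\mathrm{Im}\langle\overline{X_i\mathsf E}\,\mathsf E+n(X_i\mathsf P)^*\mathsf P\rangle,\qquad \mathcal J_i=\mathrm{Im}\langle\overline{X_i\mathsf E}\,\mathsf E\rangle .$$

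The generators are skew, commute, and preserve $\langle\mathsf P^*H(\mathsf E)\mathsf P\rangle$. Hence

$$\partial_tq_i+v\partial_x\mathcal J_i=2\,\mathrm{Im}\langle\overline{X_i\mathsf E}\,R_E+n(X_i\mathsf P)^*R_P\rangle. \tag{15}$$

Here $\mathcal J_0=0$, and $\mathcal J_1$ will always have order at least two. We track the four quantities

$$q_0,\qquad q_1-\int_t^\infty v\,\partial_x\mathcal J_1\,dt',\qquad \int q_2\,dx,\qquad\int q_3\,dx,$$

and call their deviations from the values at $U_0$ the *defects*.

The induction hypothesis at stage $k\ge1$ is as follows. The defects, $R_P$ and the $\theta$-mean of $R_E$ have order at least $k$. The other harmonics of $R_E$ have order at least $k-1$. This holds for $U_0$ with $k=1$.

*First correction.* For each $j\ne0$, divide the term of order $k-1$ in the $j$-th harmonic of $R_E$ by $-ijv\mu't$, and add the result to that harmonic of $\mathsf E$. Lemma 2(a) permits the division. The whole residual now has order at least $k$, and so do the defects.

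*Second correction.* The time derivatives of the defects have order at least $k+1$. By (15), the order-$k$ residual therefore satisfies the solvability conditions of Lemma 4, with $\log t$ treated as a parameter.

We now add corrections of order $k$:

- Harmonics $j\ne0,1$ of $R_P$ are removed by inverting $\omega\partial_\varphi+i(j\mu+\lambda_0-H_*)$. This is possible on $\mathrm{supp}\,p$ by (7).
- Harmonics $0,1$ of $R_P$ and the mean of $R_E$ are removed by Lemma 4. The coefficients of $\mathbf d$ are the corrections to $(\gamma_t,\Theta_t,\dot\alpha,\dot\varphi)$.
- The free means in Lemma 4 cancel the order-$k$ defects. Indeed, the first two defects change by $-2n\langle c_0\xi_0+c_1\xi_1\rangle$ and $-2nc_1\langle\xi_1\rangle$, and the second defect belongs to $c_1^2\mathcal M$. The last two change by $2\langle\Omega(\mathbf d_i,\mathbf z)\rangle$.

Frequency corrections are integrated to $\log t$ when $k=1$, and from infinity otherwise. They change $\Theta_x\partial_\theta\mathsf E$ only at order $k$ or higher, and only in nonzero harmonics. The new terms in the nonzero harmonics of $R_E$ thus have order at least $k$, and all other new terms have order at least $k+1$. This is the hypothesis for $k+1$.

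We perform $K+2$ stages. They involve harmonics $|j|\le M(K)$, with $M(K)$ independent of $p$, and we choose $p$ by Lemma 3 for this $M$.

*Uniformity.* Only stage one matters, since later terms are $o(1/t)$ for fixed $K$. Its first correction is uniformly bounded together with its $\varphi$-derivatives. It produces only the harmonics $-1\le j\le2$, for which Lemma 2(b) is uniform.

The only defect of order one comes from the flux $\mathcal J_1$. It gives $2c_j\bar\xi_j=(-1)^jh'$, where $\bar\xi_j=\langle\xi_j\rangle$ and $h$ is uniformly bounded.

The function $h'$ itself need not be uniformly bounded. However, it enters the core only as a source $h'R$, where $R(x,\varphi)$ and its $\varphi$-derivatives are uniformly Lipschitz in $x$. We have

$$h'R=(Z+i\omega_0)(hR/v)+O(1). \tag{16}$$

Subtracting $hR/v$ from $e$ therefore leaves a uniformly bounded forcing. In the prescribed pairings, $h'$ is integrated against uniformly Lipschitz functions, so these are bounded too. The proof of Lemma 4 now gives (14).

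*The phase near $\partial\mathcal O$.* At stage one, the forcing of $\zeta_1$ is $c_1$ times a smooth function on $J$. The coefficient of $\log t$ in $\Theta$ is therefore smooth on $J$, and extends to $\mathbb T$ with the same uniform bound.

Later corrections to $\Theta$ may be singular at $\partial\mathcal O$. We cut them off smoothly where $s_1s_2\lesssim t^{-\varsigma}$. For small $\varsigma>0$, they become $O(t^{-1/2})$ in $C^m$, with time derivative $O(t^{-3/2})$. In the cutoff region, every nonzero harmonic decays faster than any power of $t$, so the residual bound is unaffected. ∎

### C. The nonintegrable case: the linearized flow

Evaluate the profile on its phases. A perturbation $W$ of $U$, with components $(e,\zeta)$, has linearized equations

$$(Z+i\dot\alpha)e=inB(\zeta,\mathsf P),\qquad
\partial_t\zeta=i(H(\mathsf E)-\dot\alpha N-\gamma_t)\zeta+iQ(e)\mathsf P. \tag{17}$$

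**Proposition 6.** *There is an exponent $C_0$, independent of $K\ge3$ and $m\geq5$, such that solutions of (17) satisfy $\|W(t)\|\le Ct_1^{C_0}\|W(t_1)\|$ for $T_0\le t\le t_1$. The time $T_0$ may depend on $K$ and $m$.*

*Proof.* All $O(\cdot)$ constants below are uniform once $t$ is large enough. We write $\psi_j=c_j(x,t)\Phi_j$.

*Step 1: separation of wavenumbers.* For large $t$ we have $|\Theta_x|\ge\beta_0t/2$ on $J$. Fix a smooth $\chi$, supported in the interior of $J$ and equal to one on $\mathrm{supp}\,p^0$.

Let $\varpi$ be smooth and even, equal to one on $[-1,1]$ and supported in $[-2,2]$. With $\kappa=\beta_0/20$, let $\Pi$ and $\Pi'$ be the Fourier multipliers $\varpi(k/\kappa t)$ and $\varpi(4k/\kappa t)$.

Both $\partial_t\Pi$ and $[\Pi,H_*-\lambda_1]$ are $O(1/t)$ on $L^2$. Integration by parts gives the following facts, up to operators of norm $o(1/t)$:

- Multiplication by a profile coefficient shifts wavenumbers by at most $\kappa t/4$.
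- Multiplication by $e^{ij\Theta}$, $j\ne0$, times a smooth coefficient supported in $J$, maps $|k|\le3\kappa t$ into $|k|>3\kappa t$.
- The range of $\Pi\chi$ is supported in $J$.

We represent the solution as

$$W=\vartheta_0X_0U+(\Pi\vartheta_1)X_1U+a_2X_2U+a_3X_3U+(e,\zeta),$$

where $(e,\zeta)$ now denotes the remainder. At $t_1$ all the $a_i$ and $\vartheta_j$ vanish. They are held fixed during each backward period $2\pi/\omega$ and updated at its end. Define

$$\zeta_1=\Pi(\chi e^{-i\Theta}\zeta),\qquad\zeta_0=\zeta-e^{i\Theta}\zeta_1,\qquad\mathbf z=(e,\zeta_0,\zeta_1),$$

$$\mathcal N=\|\mathbf z\|+t^{-1}\big(|a_2|+|a_3|+\|\vartheta_0\|_{H^1}+\|\vartheta_1\|_{H^1}\big).$$

Each $X_iU$ solves (17) up to $O(t^{-K})$. The remainder therefore solves (17) up to $O(\mathcal N/t)$, except for the additional source

$$-v\,\partial_x(\Pi\vartheta_1)\,\partial_\theta\mathsf E=O(\mathcal N) \tag{18}$$

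in its first equation. In particular, $\mathcal N$ changes by at most a bounded factor during a period.

*Step 2: reduction to (10).* Call a forcing *negligible* if it equals $(ZG_e,\partial_tG_0,\partial_tG_1)+O(\mathcal N/t)$ with $G=O(\mathcal N/t)$. Such a forcing changes the solution by $O(\mathcal N/t)$ over a period. There are two basic examples.

(α) A source $f$ in the $e$-equation is negligible if $\|f\|+\|\partial_tf\|=O(\mathcal N)$ and $\|\Pi'f\|=O(\mathcal N/t)$. Take $G_e=(v\partial_x)^{-1}(1-\Pi')f$.

(β) A source $R(t)(1-\Pi')e$ in a $\zeta_j$-equation is negligible if $R$ and $\partial_tR$ are bounded real-linear operators. Indeed, $Ze=O(\mathcal N)$ gives

$$(1-\Pi')e=-\partial_t\big[(v\partial_x)^{-1}(1-\Pi')e\big]+O(\mathcal N/t).$$

By (14),

$$\partial_t\zeta_1=i(H_*-\lambda_1)\zeta_1+i\Pi Q(e)\psi_1+i\Pi\chi e^{-i\Theta}Q(e)\psi_0+O(\mathcal N/t).$$

For the part $\Pi'e$, Step 1 reduces the two coupling terms to $iQ(\Pi'e)\psi_1$. For the part $(1-\Pi')e$, all coupling terms are of type (β). Thus $\zeta_1$ satisfies its equation in (10) up to negligible terms. By subtraction, so does $\zeta_0$.

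In the $e$-equation, the discrepancy from (10) is, up to $O(\mathcal N/t)$, the sum of (18) and

$$inB(e^{i\Theta}\zeta_1,\psi_0)+inB\big((1-\Pi)\chi e^{-i\Theta}\zeta,\psi_1\big).$$

All three terms are of type (α), by Step 1. Consequently, over one period, $\mathbf z$ follows (10), with $c=c(\cdot,t)$ frozen, up to an error $O(\mathcal N/t)$.

*Step 3: an almost conserved norm.* Let $l_i(\mathbf z)$ be the real $L^2$ pairing of $e$ with the first component of $\mathbf d_i$. For the frozen system, set

$$
\begin{aligned}
\mathfrak B(\mathbf z)={}&\mathfrak B_1\big(P_1z-(1-\mathcal U)^{-1}P_1\mathcal V\xi\big)+\|w^\sharp\|^2+\|\xi\|^2+\|\eta\|^2\\
&+\sum_{i=2,3}\big[\Omega(\mathbf d_i,\mathbf z)^2+l_i(\mathbf z)^2\big].
\end{aligned}
$$

By §III D, this form is uniformly equivalent to $\|\mathbf z\|^2$. Between successive periods, $\varphi$ changes by $O(1/t)$ modulo $2\pi$, and $c$ changes by $o(1/t)$. The resulting relative change of $\mathfrak B$ is $O(1/t)$.

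With the frozen value of $c$, the vectors $\mathbf d_2,\mathbf d_3$ fail to solve (10) only by a source $t^{-1}h'R+o(1/t)$. By (16), its effect over a period is $O(1/t)$. It follows that $P_1d_i=O(1/t)$, and that $\Omega(\mathbf d_i,\mathbf z)$ changes by $O(\|\mathbf z\|/t)$. Integration by parts in (12) also gives $\Omega(\mathbf d_2,\mathbf d_3)=O(1/t)$.

The frozen period map therefore preserves every term of $\mathfrak B$ up to $O(\|\mathbf z\|^2/t)$, except those containing $l_i$ and $\eta$. We restore these to their previous values by subtracting a vector of the form (11). The coefficients of $\mathbf d_2,\mathbf d_3$ restore the $l_i$, and the coefficients of $\mathbf d_0,\mathbf d_1$ then restore $\eta$. This subtraction changes the other terms of $\mathfrak B$ by $O(\|\mathbf z\|^2/t)$.

The coefficients of $\mathbf d_0,\mathbf d_1$ are $O(\|\mathbf z\|)$ in $H^1$. To see this, note from (13) that the increment of $\eta_j/c_j$ is $2\int\mathrm{Re}(\bar S_je)\,dt$. Differentiate in $x$, use $v\partial_xe=-\partial_te+O(\|\mathbf z\|)$, and integrate by parts in time. The contributions of $\mathbf d_2,\mathbf d_3$ to $\eta_j/c_j$ are uniformly Lipschitz.

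Add all these coefficients to the current $a_i,\vartheta_j$, and subtract the corresponding terms from the remainder. By Step 1, (14) and the bound $\|(1-\Pi')\vartheta\|=O(\|\vartheta\|_{H^1}/t)$, this changes $\mathbf z$ by the chosen vector (11), up to $O(\mathcal N/t)$.

Thus $\mathcal N$, with $\mathfrak B^{1/2}$ in place of $\|\mathbf z\|$, increases by a factor at most $1+C/t$ per period. The constant $C$ is uniform. Multiplying these factors and using $\|W\|=O(t\mathcal N)$ proves the proposition. ∎

### D. The nonintegrable case: exact solutions

Take $m=s+5$. The $j$-th spatial derivatives of the coefficients in (17) are $O(t^j)$. Differentiating (17) and applying Proposition 6 inductively shows that its propagator satisfies

$$\|\mathcal S(t,t_1)\|_{H^s\to H^s}\le Ct_1^{C_s},\qquad T_0\le t\le t_1,$$

where the exponent $C_s$ is independent of $K$. We may therefore choose $K\ge2C_s+s+4$.

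Evaluated on the phases, the residual $R=(R_E,R_P)$ is $O(t^{s-K})$ in $H^s$. The sum $U+W$, with $W=(e,\zeta)$, is an exact solution if

$$W(t)=\int_t^\infty\mathcal S(t,t')\Big[R-\big(in\,\zeta^*L^*\zeta,\ iQ(e)\zeta\big)\Big](t')\,dt' .$$

Since $H^s$ is an algebra, the right side is a contraction on the ball $\sup_{t\ge T_0}t^{C_s+2}\|W(t)\|_{H^s}\le1$ for large $T_0$.

The resulting solution has leading term

$$\sqrt n\,e^{i\gamma}e^{i\alpha N}\big(c_0\Phi_0+c_1e^{i\Theta}\Phi_1\big),$$

with $\gamma_x=\lambda_0't+O(\log t)$ and $\gamma_x+\Theta_x=\lambda_1't+O(\log t)$. The orthogonality of $\Phi_0,\Phi_1$ and (6) give, for integers $1\le k\le s$,

$$\lim_{t\to\infty}\frac{\|\partial_x^k\Psi\|^2}{t^{2k}}
=n\int\beta^{2k}\big[(1-p)p^{2k}+p(1-p)^{2k}\big]dx>0. \tag{19}$$

Part (i) and logarithmic convexity of Sobolev norms extend the two-sided bound to all real $s'\in[0,s]$.

For small $b,\varepsilon,\bar p$ and large $T_0$, the intensities stay as close as required to those of the Stokes wave. Shift $T_0$ to zero and undo the changes of variables in §III A. Finally, multiply $\Psi$ by the time-independent phase that makes $A_3(x,0)>0$. This is a symmetry of (2). It gives the required initial closeness and does not affect the growth rates. This proves (iii). ∎

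## V. Final Remarks

Near the Stokes wave, unbounded transfer is possible exactly when $r\ne0$ and $(r^2,\delta_3+\delta_4)\ne(1,0)$. The optimal rate for the number of active modes is then linear in time. A positive amount of intensity takes part: by (6), both phases of $\Psi$ are nonstationary on $\{p>0\}$, so $\Psi$ tends weakly to zero there while $|\Psi|$ is conserved.

Part (iii) covers the values $r=1$, $\delta_3=0.1$, $\delta_4=0$ studied in [6]. It also covers $\delta_3=\delta_4=0$ with $r^2\ne0,1$, where the homogeneous manifold is integrable.

The theorem qualifies the picture in [6] in two respects. A regular, linearly stable homogeneous orbit does not exclude transfer. Also, coupling the triplets does not always destroy integrability, since $r^2=1$, $\delta=0$ reduces to the Maxwell–Bloch equations.

Our solutions have any prescribed finite regularity, and their closeness to the Stokes wave is in the supremum norm. We do not prove that this growth is generic, or that every chaotic homogeneous orbit produces transfer. Those questions, and other orderings of the group velocities, remain open.

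## References

[1] D.J. Kaup, A. Reiman, and A. Bers, Rev. Mod. Phys. **51** (1979) 275.

[2] R. Sugihara, Phys. Fluids **11** (1968) 178.

[3] A.C.-L. Chian, S.R. Lopes, and J.R. Abalde, Physica D **99** (1996) 269.

[4] F.J. Romeiras, Phys. Lett. **93A** (1983) 227.

[5] R. Pakter, S.R. Lopes, and R.L. Viana, Physica D **110** (1997) 277.

[6] S.R. Lopes and F.B. Rizzato, "Chaos and energy redistribution in the nonlinear interaction of two spatio-temporal wave triplets", arXiv:chao-dyn/9801009.

[7] S.R. Lopes and F.B. Rizzato, "Nonintegrable dynamics of the triplet-triplet spatiotemporal interaction", Phys. Rev. E **60** (1999) 5375.

[8] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, and T. Tao, Invent. Math. **181** (2010) 39.

[9] A. Maspero and F. Murgante, arXiv:2408.01097.

[10] P. Gérard and S. Grellier, Astérisque **389** (2017).

[11] X. Chen, arXiv:2609.24930 and arXiv:2611.24906.

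[12] E. Caglioti and C. Maffei, J. Stat. Phys. **92** (1998) 301; see also D. Benedetto, E. Caglioti, and S. Rossi, arXiv:2103.15932.

[13] V. Schlue and M. Taylor, arXiv:2404.15885.

[14] G.B. Whitham, *Linear and Nonlinear Waves*, Wiley (1974).

[15] V.A. Yakubovich and V.M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients*, Wiley (1975).

[16] G.L. Lamb, Jr., Rev. Mod. Phys. **43** (1971) 99.
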